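\documentclass[reqno,oneside,11pt]{amsart}
\usepackage[a4paper,hmargin=2.8cm,vmargin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\numberwithin{equation}{section}

\begin{document}

\title{Short proofs of low dimensional properties of uniform Roe algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Willett showed that a bounded geometry metric space has asymptotic dimension zero exactly when its uniform Roe algebra is AF, and that strong quasidiagonality, finite decomposition rank, stable rank one and cancellation are each equivalent to this. We give a short and elementary proof. One direction counts the blocks of matrices whose entries take finitely many values. The other uses one partial isometry and one explicit ideal.

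Independently of this, we reprove their theorem on $K_0$ in asymptotic dimension one without using controlled $K$-theory.
\end{abstract}

\maketitle
\parskip 4pt

\section{Introduction}

The uniform Roe algebra of a discrete metric space records its geometry at large scales. According to the main theorem of Li and Willett \cite{LW}, many familiar finiteness and approximation properties of this algebra come down to a single condition on the space. Our aim is to prove that theorem more simply. We begin with the objects involved.

\begin{defi}
Given a metric space $X$ and $r\geq0$, write $N_r$ for the supremum of the cardinalities of its closed $r$-balls. We say that $X$ has \emph{bounded geometry} if every $N_r$ is finite.
\end{defi}

\begin{defi}
Call a family of subsets of $X$ \emph{$r$-separated} if any two of its members are at distance more than $r$. The \emph{asymptotic dimension} of $X$ is at most $d$ if, for each $r>0$, one can partition $X$ into $d+1$ sets, each the union of an $r$-separated family of sets of uniformly bounded diameter.
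\end{defi}

\begin{defi}
Let $X$ have bounded geometry. A matrix $a=(a_{xy})_{x,y\in X}$ has \emph{propagation at most $r$} if $a_{xy}=0$ whenever $d(x,y)>r$. In that case the Schur test on $\ell^2(X)$ gives
\begin{equation}\label{schur}
\|a\|\leq N_r\sup_{x,y}|a_{xy}|.
\end{equation}
The finite propagation matrices with bounded entries form a $*$-algebra $\C_u[X]$, whose norm closure is the \emph{uniform Roe algebra} $C^*_u(X)$.
\end{defi}

Here is the theorem; the terms in it are recalled in Section \ref{zero sec}.

\begin{thm}[{\cite[Theorem 2.2]{LW}}]\label{main}
For a bounded geometry metric space $X$ and $A=C^*_u(X)$, the conditions below are equivalent.
\begin{enumerate}
\item The asymptotic dimension of $X$ is zero.
\item $A$ is an inductive limit of finite dimensional $C^*$-subalgebras.
\item $A$ is locally finite dimensional.
\item $A$ is strongly quasidiagonal.
\item $A$ has decomposition rank zero.
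\item $A$ has finite decomposition rank.
\item $A$ has nuclear dimension zero.
\item $A$ has stable rank one.
\item $A$ has cancellation.
\end{enumerate}
\end{thm}

Chung and Li \cite{CL} have since obtained an $\ell^p$ version of the equivalence of (1), (2) and (9), and Ravnanger \cite{Rav} has extended the characterization of (3) to certain ideals in the case of exact groups. The theorem also supplies the zero dimensional case in the recent computation of the nuclear dimension of $C^*_u(X)$ by Guo, Li, Zhang and Zhu \cite{GLZZ}.

Our proof saves work in both directions. To pass from (1) to (2), Li and Willett construct a family of subalgebras indexed by scales and coloured partitions, and must then show that it is directed. We observe that every finite subset of one fixed dense $*$-subalgebra generates a finite dimensional algebra, which makes directedness automatic.

In the other direction, they shift along a sequence of coarse line segments, in the spirit of earlier arguments of Wei \cite{Wei} and Scarparo \cite{Sca}. For (4) and (6) they turn this shift into a proper isometry in a quotient, by means of an ultrafilter and the limit space theory of \v{S}pakula and Willett \cite{SW}. For (9) they argue separately. We keep their shift, but separate its two defect projections by an ideal defined in one line. This treats all three conditions together, and no limit space or limit operator has to be constructed or identified. Paths with distant endpoints then suffice in place of coarse line segments.

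The proof of Theorem \ref{main} is contained in Section \ref{zero sec}. Section \ref{one sec} is independent of it, and gives a short proof of a second result of \cite{LW}, in a slightly sharper form.

\begin{thm}[{compare \cite[Theorem 5.2]{LW}}]\label{one}
If $X$ has bounded geometry and asymptotic dimension at most one, then each projection in a matrix algebra over $C^*_u(X)$ is Murray--von Neumann equivalent to a direct sum of projections from the diagonal $\ell^\infty(X)$. Hence $K_0(\ell^\infty(X))\to K_0(C^*_u(X))$ is onto.
\end{thm}

\section{Characterizations of asymptotic dimension zero}\label{zero sec}

We first fix terminology for a unital, possibly non-separable, $C^*$-algebra $A$. Ideals are closed and two-sided, and $\sim$ is Murray--von Neumann equivalence.

Condition (2) asks for an upward directed family of finite dimensional subalgebras with dense union. Condition (3) asks that each finite subset can be approximated arbitrarily well from a finite dimensional subalgebra. Condition (4) asks that in every representation there are finite rank projections that almost commute with any given finite subset of $A$ and almost fix any given finite set of vectors.

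The decomposition rank \cite{KW} is at most $d$ if the identity of $A$ is a point-norm limit of compositions of completely positive contractions
\[
A\xrightarrow{\ \psi\ }F=F_0\oplus\cdots\oplus F_d\xrightarrow{\ \phi\ }A,
\]
where $F$ is finite dimensional and each $\phi|_{F_i}$ has \emph{order zero}, that is, preserves orthogonality of positive elements. For nuclear dimension \cite{WZ2}, $\phi$ need only be contractive on each $F_i$. Finally, (8) says that the invertible elements are dense, and (9) says that $p\oplus q\sim p'\oplus q$ implies $p\sim p'$ for projections in matrices over $A$.

As in \cite{LW}, we start from the standard implications
\[
(2)\Rightarrow(3)\Rightarrow(4),\qquad
(3)\Rightarrow(7)\Leftrightarrow(5)\Rightarrow(6),\qquad
(3)\Rightarrow(8)\Rightarrow(9),
\]
valid for every unital $C^*$-algebra. To obtain (4), (7) and (8) from (3), approximate by a finite dimensional subalgebra $F$ containing $1$. In any representation, finitely many vectors lie in a finite dimensional subspace reducing $F$; there is a conditional expectation $\psi:A\to F$; and the invertible elements of $F$ are dense in $F$. That (8) implies (9) is \cite[Proposition V.3.1.24]{Bla}. The other arrows hold by definition.

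It remains to prove that (1) implies (2), and that each of (4), (6) and (9) implies (1). The latter implications will all pass through the following property of $A$:
\begin{equation}\tag{$*$}\label{star}
\text{if $v\in A$ is a partial isometry, every ideal containing $1-v^*v$ contains $1-vv^*$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}, (1) implies (2)]
Let $\mathcal D$ consist of the matrices in $\C_u[X]$ whose entries take only finitely many values. This is a $*$-algebra, since each entry of a product $ab$ is a sum of boundedly many products of entries of $a$ and $b$. It is dense in $A$: round the entries of an element of $\C_u[X]$ to a fine grid containing $0$, and apply \eqref{schur}.

Take $a_1,\dots,a_k\in\mathcal D$, all of propagation at most $r$. By (1), $X$ is partitioned into $r$-separated sets $X_i$ of bounded diameter, hence of bounded cardinality. The $a_j$ are block diagonal for this partition. Once each $X_i$ is enumerated, their blocks on $X_i$ form a $k$-tuple of matrices of bounded size, with entries in a fixed finite set. So only finitely many different tuples occur, say those on $X_{i_1},\dots,X_{i_m}$. A $*$-polynomial in the $a_j$ that vanishes on these $m$ blocks vanishes on every block. Thus the $*$-algebra generated by the $a_j$ embeds in $\bigoplus_{l=1}^m\mathcal B(\ell^2(X_{i_l}))$, and is finite dimensional.

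The finitely generated $*$-subalgebras of $\mathcal D$ are therefore finite dimensional $C^*$-algebras. They are directed by inclusion, and their union is $\mathcal D$.
\end{proof}

For the converse, the idea is to slide points along paths whose starting points lie further and further from all the end points. A finite propagation operator cannot carry the former to the latter.

\begin{proof}[Proof of Theorem \ref{main}, \eqref{star} implies (1)]
Suppose that (1) fails. By an \emph{$r$-path} we mean a finite sequence of distinct points with consecutive distances at most $r$. For some $r$ there are $r$-paths with arbitrarily many points. Otherwise, for each $r$, the classes of the equivalence relation `joined by an $r$-path' would be uniformly bounded, hence finite, and so $r$-separated, giving (1). Fix such an $r$.

We choose $r$-paths $P_1,P_2,\dots$, with $P_n$ running from $x_n$ to $y_n$, such that
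\[
d(x_n,y_n)>n\qquad\text{and}\qquad d(P_n,P_m)>n\quad\text{for }m<n.
\]
Given $P_1,\dots,P_{n-1}$, let $K$ be the finite set of points within distance $n$ of their union. A long enough $r$-path contains $|K|+1$ disjoint subpaths with $N_n+1$ points each, and one of these misses $K$. That subpath has too many points to stay in the closed $n$-ball about its first point $x_n$. Stop it at a point $y_n$ outside this ball to get $P_n$.

The paths are disjoint, and by construction
\begin{equation}\label{far}
d(x_n,y_m)>n\quad\text{for all }n,m.
\end{equation}
Define $v\delta_x=\delta_{x'}$ if $x'$ is the successor of $x$ on one of the paths, $v\delta_{y_n}=0$, and $v\delta_x=\delta_x$ if $x$ is on none of the paths. Then $v$ is a partial isometry of propagation at most $r$. Its defect projections are characteristic functions:
\[
1-v^*v=1_{\{y_1,y_2,\dots\}},\qquad 1-vv^*=1_{\{x_1,x_2,\dots\}}.
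\]
Now put
\[
J=\{a\in A\mid \|ab\delta_{x_n}\|\to0\text{ as }n\to\infty,\text{ for every }b\in A\}.
\]
This is a closed left ideal, and it is a right ideal because $b$ ranges over all of $A$. If $b$ has propagation at most $n$, then $(1-v^*v)b\delta_{x_n}=0$ by \eqref{far}. Since $\C_u[X]$ is dense, it follows that $1-v^*v\in J$. However, $(1-vv^*)\delta_{x_n}=\delta_{x_n}$ for all $n$, so $1-vv^*\notin J$. Thus \eqref{star} fails.
\end{proof}

The last step holds in any unital $C^*$-algebra and is essentially known. For (4) it is the classical finiteness of quasidiagonal algebras. For (6) it follows in the separable case from \cite[(3.3) and Proposition 5.1]{KW}. We give direct arguments, so that no separability question arises.

We use two standard facts. First, for $w$ in a finite dimensional $C^*$-algebra, $w^*w$ and $ww^*$ are unitarily equivalent. Second, a completely positive order zero map $\sigma:F\to B$ with $F$ unital has the form $\sigma(x)=h\rho(x)$, where $\rho:F\to B^{**}$ is a $*$-homomorphism and $h=\sigma(1)$ commutes with $\rho(F)$ \cite[Theorem 3.3]{WZ1}. For a unitary $u\in F$ this gives
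\begin{equation}\label{oz}
\|\sigma(uxu^*)\|=\|\rho(u)\sigma(x)\rho(u)^*\|\leq\|\sigma(x)\|.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}, each of (4), (6) and (9) implies \eqref{star}]
Let $v$ be a partial isometry and $J$ a proper ideal containing $1-v^*v$. Let $\pi:A\to A/J$ be the quotient map, so that $s=\pi(v)$ is an isometry. We must show that $ss^*=1$.

\emph{Assume (9).} The projections $(1-v^*v)\oplus v^*v$ and $(1-vv^*)\oplus vv^*$ are both equivalent to $1$, and $v^*v\sim vv^*$. Cancelling gives $1-v^*v\sim1-vv^*$, and equivalent projections lie in the same ideals.

\emph{Assume (4).} Represent $A/J$ faithfully and unitally. Given a unit vector $\xi$ and $\epsilon>0$, take a finite rank projection $P$ with $\|[P,s]\|<\epsilon$ and $\|P\xi-\xi\|<\epsilon$. Put $w=PsP$. As $ww^*\leq Pss^*P$ and $P$ has finite rank,
\[
\|(1-ss^*)P\|^2\leq\|P-ww^*\|=\|P-w^*w\|=\|(1-P)sP\|^2<\epsilon^2.
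\]
Hence $\|(1-ss^*)\xi\|<2\epsilon$, and so $ss^*=1$.

\emph{Assume (6)}, with decomposition rank at most $d$. Choose $\psi,F,\phi$ as in the definition so that $\phi\psi$ moves $v$ and $1-vv^*$ by less than $\epsilon$. Put $\sigma=\pi\phi$ and $w=\psi(v)$. The contraction $\sigma(w)$ is within $\epsilon$ of the isometry $s$, so the Schwarz inequality gives
\[
0\leq\sigma(1-w^*w)\leq1-\sigma(w)^*\sigma(w)\leq2\epsilon.
\]
By positivity, the image under $\sigma$ of each of the $d+1$ components of $1-w^*w$ has norm at most $2\epsilon$. Since $1-ww^*$ is unitarily equivalent to $1-w^*w$ in $F$, line \eqref{oz} gives the same bound for its components. Thus $\|\sigma(1-ww^*)\|\leq2(d+1)\epsilon$. The Schwarz inequality also gives $0\leq\psi(1-vv^*)\leq1-ww^*$, and therefore
\[
\|1-ss^*\|\leq\epsilon+\|\sigma\psi(1-vv^*)\|\leq(2d+3)\epsilon.
\]
Letting $\epsilon\to0$ finishes this case, and with it the proof of Theorem \ref{main}.
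\end{proof}

\begin{rem}
The algebra $\mathcal D$ is a familiar one: it is the complex translation algebra of \cite[Definition 6.1]{ALLW}. Sorting blocks of bounded size into finitely many types is the idea behind both \cite[Lemma 8.4]{WZ2} and the proof in \cite{LW}. Doing so inside $\mathcal D$ makes the sorting exact, which is why we get (2), and not just (3), at no extra cost.
\end{rem}

\section{Asymptotic dimension one and projections}\label{one sec}

Li and Willett prove surjectivity on $K_0$ with a Mayer--Vietoris sequence in controlled $K$-theory. We use the same geometric decomposition, placed in a sequence algebra as in the work of Jaime and Willett \cite{JW}. The unitary $\exp(2\pi i hp)$ below is the usual representative of the Mayer--Vietoris boundary class, and we use a logarithm of it to split $p$ explicitly. An and Liu \cite{AL} obtain a related splitting for arbitrary self-adjoint elements, and deduce real rank zero. Their argument needs Lin's theorem on almost commuting matrices, which can be avoided for projections.

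\begin{proof}[Proof of Theorem \ref{one}]
Replacing $X$ by $X\times\{1,\dots,k\}$, we may assume that the given projection $p$ lies in $A=C^*_u(X)$. For each $n$, write $X=U_n\sqcup V_n$, with each part the union of a uniformly bounded $3n$-separated family of pieces. Let $B_n$ be the algebra of bounded block diagonal operators whose blocks are the $n$-neighbourhoods of the pieces of $U_n$, and which vanish off these blocks. Define $C_n$ likewise, with the pieces of $V_n$ as blocks, and let $D_n=B_n\cap C_n$. These are weakly closed $*$-algebras contained in $A$. Comparing ranks block by block, we see that every projection in $B_n$ or $C_n$ is equivalent to one in $\ell^\infty(X)$.

Put $h_n(x)=\max\{0,1-d(x,U_n)/n\}$. In $Q=\prod_nA/\bigoplus_nA$, identify $A$ with the constant sequences, and let $h,B,C,D$ be the images of $(h_n)$, $\prod B_n$, $\prod C_n$, $\prod D_n$. As $h_n$ is $1/n$-Lipschitz, \eqref{schur} shows that $h$ commutes with $A$. For $f\in C[0,1]$ and $a\in A$, we claim that
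\begin{equation}\label{cut}
f(h)a\in B\text{ if }f(0)=0,\qquad f(h)a\in C\text{ if }f(1)=0,\qquad f(h)a\in D\text{ if both hold}.
\end{equation}
By linearity and density we may take $f=g^2$ with $g\geq0$, and $a$ of finite propagation. Then $f(h)a$ is represented by $(g(h_n)ag(h_n))_n$. The function $g(h_n)$ is supported on the blocks of $B_n$ if $g(0)=0$, and on those of $C_n$ if $g(1)=0$. Both families of blocks are $n$-separated, so \eqref{cut} follows.

Set $c=hp$. By \eqref{cut}, the unitary
\[
u=\exp(2\pi ic)=1+(\exp(2\pi ih)-1)p
\]
lies in $1+D$. Polar decomposition lets us represent it by unitaries in $1+D_n$. Taking their principal Borel logarithms, we obtain a self-adjoint $b\in D$ with $\|b\|\leq1/2$ and $\exp(2\pi ib)=u$.

The function $\kappa(t)=t/(\exp(2\pi it)-1)$ extends continuously to $[-1/2,1/2]$, and $b=\kappa(b)(u-1)$. In particular $bp=b$. The function $t(\exp(2\pi it)-1)$ vanishes at both $0$ and $1$, so $c(u-1)$ is a continuous function of $u$, and hence commutes with $b$. Therefore
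\[
cb=c(u-1)\kappa(b)=\kappa(b)(u-1)c=bc.
\]
It follows that $q=c-b$ satisfies $\exp(2\pi iq)=1$. As $q$ is self-adjoint with spectrum in $[-1/2,3/2]$, it is a projection, and $qp=q$. By \eqref{cut},
\[
q=hp-b\in B\qquad\text{and}\qquad p-q=(1-h)p+b\in C.
\]
Represent $q$ and $p-q$ by projections $q_n\in B_n$ and $q'_n\in C_n$. The row matrices $z_n=(pq_n\ \ pq_n')$ satisfy $\|z_nz_n^*-p\|\to0$ and $\|z_n^*z_n-q_n\oplus q_n'\|\to0$. Hence $p\sim q_n\oplus q'_n$ for large $n$, and each summand is equivalent to a diagonal projection.
\end{proof}

\end{document}
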